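\documentclass[aps,prd,nofootinbib,eqsecnum,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bT}{\mathbf{T}^2}

\begin{document}

\title{Eikonal ringings and instability of charged black holes with general nonminimal matter-geometry couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In generalized energy-momentum squared gravity, one of the two axial families of eikonal quasinormal modes of a charged black hole is not governed by the photon ring. How this extends to the larger class $f(R,T_{\mu\nu}T^{\mu\nu},T,R_{\mu\nu}T^{\mu\nu},L_m)$ was left as an open problem. We solve it for electrically charged black holes by deriving the exact axial master equations for an arbitrary $f$. Any dependence on $R_{\mu\nu}T^{\mu\nu}$ adds a third field, which is a ghost, and brings the leading frequency of both families back to the photon ring value. The families are then split by a finite amount, which we obtain in closed form and which can be imaginary. We prove that smooth perturbations grow exponentially when the imaginary shift exceeds half the Lyapunov exponent of the ring. The shift does not vanish with the coupling. In an exact family of solutions, an arbitrarily weak $R_{\mu\nu}T^{\mu\nu}$ coupling of either sign destabilizes the black holes with $|Q|/M>3\sqrt6/8\approx0.919$.
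\end{abstract}

\maketitle

\section{Introduction}

Nonminimal couplings between matter and geometry have been studied extensively as alternatives to dark energy and as models of gravity at high density. In $f(R,T)$ gravity the action depends on the trace of the energy-momentum tensor \cite{Harko}. In generalized energy-momentum squared gravity (gEMSG) it depends on the square $\bT=T_{\mu\nu}T^{\mu\nu}$ \cite{Katirci,Roshan}. A third possibility is the contraction $\cP=R_{\mu\nu}T^{\mu\nu}$ \cite{Haghani,Odintsov}. Since these invariants vanish in vacuum, charged black holes are a natural place to examine them.

The ringing of a black hole is described by its quasinormal modes (QNMs). For a large multipole number $l$, their frequencies are usually fixed by the orbital frequency $\Omega$ and the Lyapunov exponent $\lambda$ of the photon ring \cite{Cardoso}. Exceptions occur in Lovelock gravity \cite{KS} and in nonlinear electrodynamics \cite{Toshmatov}. Chen and Chen \cite{CC} derived the axial master equations of charged black holes in the gEMSG and showed that the electromagnetic family is another exception; see also Ref.~\cite{CBC}. They asked how the correspondence is broken in the general theory $f(R,\bT,T,\cP,L_m)$.

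Coupled perturbations of charged black holes are well understood when the field equations are of second order. This includes nonlinear electrodynamics \cite{Moreno,Nomura}, its extension by an axion \cite{Zhao}, and Horndeski's vector coupling \cite{CDT,Stashko}. Other curvature couplings have been treated perturbatively in the coupling constant \cite{Boyce}, or for test fields on a fixed metric \cite{Wan}. The invariant $\cP$ raises the order of the equations, and Ayuso, Beltr\'an Jim\'enez and de la Cruz-Dombriz showed that it leads to Ostrogradsky ghosts for vector fields \cite{Ayuso}. The terms of highest order are the important ones as $l\to\infty$, so the treatments above do not answer the question of Ref.~\cite{CC}. The presence of a ghost does not answer it either, because a ghost need not cause any growth at the linear level.

In this paper, we answer the question for the axial perturbations of electrically charged black holes, with $f$ unspecified and with no expansion in the couplings. When $f_\cP\neq0$, we will find
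\begin{equation}
\omega=\Omega\left(l+\tfrac12\right)-i\left(n+\tfrac12\right)\lambda\pm\Delta+O(1/l)\,,\label{main}
\end{equation}
with $\Delta^2$ given explicitly by Eq.~\eqref{Delta}. The violation found in Ref.~\cite{CC} therefore disappears from the leading term. It is replaced by a finite shift, which changes the damping rate if $\Delta^2<0$. We will prove that the black hole is linearly unstable if $\Delta^2<-\lambda^2/4$. This mechanism differs from the known eikonal instability of Gauss-Bonnet black holes \cite{Dotti}, which comes from a negative potential of order $l^2$.

The paper is arranged as follows. Section~\ref{sec.EOM} introduces the theory and an exact family of black holes. The master equations are derived in Sec.~\ref{sec.axial} and their eikonal limit in Sec.~\ref{sec.eik}. In Sec.~\ref{sec.inst}, we prove the instability and evaluate its threshold. Section~\ref{sec.conclu} contains our conclusions.

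\section{Equations of motion}\label{sec.EOM}

In units where $8\pi G$ and the speed of light are one, the action is
\begin{equation}
\mathcal S=\int\dd^4x\sqrt{-g}\,\cL\,,\qquad \cL=\tfrac12f(R,\bT,T,\cP,L_m)+L_m\,.\label{action}
\end{equation}
We take a Maxwell field, $L_m=X\equiv-\frac14F_{\mu\nu}F^{\mu\nu}$ and $T_{\mu\nu}=F_{\mu\sigma}F_\nu{}^\sigma+Xg_{\mu\nu}$. Then $T=0$ and $\bT=4X^2+4Y^2$, where $Y=\vec E\cdot\vec B$. Thus $\cL$ is a function of $R$, $\cP$, $X$ and $Y^2$.

\subsection{Charged black holes}

We consider a static, spherically symmetric solution,
\begin{equation}
\dd s^2=h\left(-\dd t^2+\dd x^2\right)+r^2\left(\dd\theta^2+\sin^2\theta\,\dd\phi^2\right)\,,\qquad F_{ij}=E\epsilon_{ij}\,.
\end{equation}
Here $i,j\in\{t,x\}$, and $\epsilon_{ij}$ is the two-dimensional volume form, with $\epsilon_{ik}\epsilon_j{}^k=-g_{ij}$. A prime will denote the derivative with respect to the tortoise coordinate $x$. We introduce
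\begin{equation}
W=\frac h{r^2}\,,\qquad s=R^\theta{}_\theta-\tfrac12\left(R^t{}_t+R^x{}_x\right)\,,\qquad\varsigma=\tfrac12\left(R^x{}_x-R^t{}_t\right)\,.
\end{equation}
On the background, $X=E^2/2$, $\cP=E^2s$ and $Y=0$. The first derivatives of $\cL$ with respect to $R$, $\cP$, $X$ and $Y^2$ are, respectively,
\begin{equation}
a=\tfrac12f_R\,,\qquad b=\tfrac12f_\cP\,,\qquad c=1+\tfrac12f_{L_m}+2E^2f_{\bT}\,,\qquad d=2f_{\bT}\,.
\end{equation}
They are functions of $r$. The modified Maxwell equation integrates to
\begin{equation}
(c+2bs)E=q/r^2\,,\label{gauss}
\end{equation}
where $q=\sqrt2Q$ in terms of the usual Reissner-Nordstr\"om (RN) charge $Q$. The perturbations will depend on the combinations
\begin{equation}
\begin{gathered}
\eta=bE\,,\qquad A=a-\tfrac32bE^2\,,\qquad C=a-\tfrac12bE^2\,,\\
D=c-2bs-2dE^2\,,\qquad c_t=c+2b\varsigma\,,\qquad c_x=c-2b\varsigma\,.
\end{gathered}\label{coeffs}
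\end{equation}

The quadratic action of Sec.~\ref{sec.axial} holds on every such background. For the eikonal analysis we make the following assumptions.
\begin{enumerate}[(H1)]
\item The background functions are smooth in $r$ for $r\geq r_h$ and analytic for $r>r_h$. The functions $h$ and $r'$ are positive for $r>r_h$ and have simple zeros at the horizon $r_h$, which implies $\varsigma=O(h)$. The functions $\eta$ and $C$ do not vanish for $r\geq r_h$.
\item The global maximum of $W$ is attained only at the photon ring $x=0$, $r=r_c$, and is nondegenerate. We write $\Omega^2=W(0)$ and $\lambda^2=-W''(0)/2W(0)$.
\item As $r\to\infty$, the functions $h$, $r'$, $c$ and $b/b_\infty$ are $1+O(1/r)$, for some $b_\infty\neq0$. Moreover $d=O(1)$, $a-\frac12=O(r^{-4})$, $s=O(r^{-4})$ and $\varsigma=O(r^{-6})$. Each derivative improves these estimates by one power of $r$.
\end{enumerate}

\subsection{An exact family of solutions}\label{sec.exact}

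To show that these assumptions can be met, consider
\begin{equation}
f=R+\frac{2b_0\cP L_m}{L_m-b_0\cP}+\frac{d_0}2\left(\bT-4L_m^2\right)\,,\qquad\text{i.e.,}\qquad\cL=\frac R2+\frac{X^2}{X-b_0\cP}+d_0Y^2\,.\label{model}
\end{equation}
For $d_0=0$, this is $f=R+2b_0\cP+O(b_0^2)$. It is smooth near any electric background with $2b_0s<1$.

In spherical symmetry, $\cL=R/2+E^2/[2(1-2b_0s)]$. We subtract the total derivative $qE/r^2$ and eliminate $E=(1-2b_0s)q/r^2$. What remains is $R/2+\beta s-Q^2/r^4$, where $\beta=b_0q^2/r^4$. Write the metric on the $(t,r)$ plane as $-\cN^2y\,\dd t^2+\dd r^2/y$, and let $\mathcal K=-\cN^{-1}(y\cN_{,r}+\cN y_{,r}/2)_{,r}$ be its Gaussian curvature. Using $r^2s=1-y-r^2\mathcal K$ and $r^2R/2=r^2\mathcal K+1-y-2r\Box r$, with the two-dimensional $\Box$, we obtain the reduced Lagrangian
\begin{equation}
\cN\left[r^2(1-\beta)\mathcal K+(1-\beta)y+1+\beta-Q^2/r^2\right]\,.
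\end{equation}
Its variations with respect to $y$ and $\cN$ give
\begin{equation}
\frac{\cN_{,r}}\cN=-\frac{2\beta}{r(1+\beta)}\,,\qquad r(1+\beta)y_{,r}+(1-5\beta)y=1+\beta-\frac{Q^2}{r^2}\,,
\end{equation}
and the angular equation follows from the Bianchi identity. As for the magnetic solutions of Horndeski's theory \cite{MHS}, the equations are solved by a quadrature:
\begin{equation}
\cN^2=1+\beta\,,\qquad y=\frac1{r\cN^3}\int_{r_h}^r\cN\left(\cN^2-\frac{Q^2}{\tilde r^2}\right)\dd\tilde r\,.\label{exact}
\end{equation}
On this solution,
\begin{equation}
a=\tfrac12\,,\qquad b=\frac{b_0}{(1-2b_0s)^2}\,,\qquad d=d_0\,,\qquad C=\tfrac12(1-\beta)\,,\qquad\varsigma=\frac{y\cN_{,r}}{r\cN}\,.
\end{equation}

Fix $r_h>|Q|>0$. The solution is analytic in $b_0$ and $1/r$ near $b_0=0$, and it tends to the RN solution as $b_0\to0$. At large $r$ we have $y=1-2M/r+Q^2/r^2+O(r^{-4})$. Hence (H1)--(H3) hold for all sufficiently small $b_0\neq0$, whatever the value of $d_0$.

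\section{Axial perturbations}\label{sec.axial}

By spherical symmetry, it is enough to derive the equations for axisymmetric perturbations. Following Ref.~\cite{Chandra}, we write
\begin{equation}
\dd s^2=g_{IJ}\dd x^I\dd x^J+\rho^2(\dd\phi+\mathcal B)^2\,,\qquad\mathcal A=\bar{\mathcal A}+\hat\chi\,(\dd\phi+\mathcal B)\,,\label{ansatz}
\end{equation}
where $I,J\in\{t,x,\theta\}$ and $\rho=r\sin\theta$. The metric $g_{IJ}$ and the potential $\bar{\mathcal A}$ keep their background values. The axial perturbations are the one-form $\mathcal B=\mathcal B_I\dd x^I$ and the function $\hat\chi$. They decouple from the polar ones by parity. The second-order terms contained in Eq.~\eqref{ansatz} do not affect the quadratic action, since the background is a solution.

\subsection{Quadratic action}

Let $\cF=\dd\mathcal B$, and refer all angular components to the orthonormal frame that contains $\rho(\dd\phi+\mathcal B)$. The Kaluza-Klein formulas give
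\begin{equation}
R_{IJ}=\bar R_{IJ}-\tfrac12\rho^2\cF_{IK}\cF_J{}^K\,,\qquad R_{\phi\phi}=\bar R_{\phi\phi}+\tfrac14\rho^2\cF_{IJ}\cF^{IJ}\,,\qquad R_{I\phi}=\frac{\nabla^J(\rho^3\cF_{IJ})}{2\rho^2}\,.
\end{equation}
The field strength is $F_{IJ}=\bar F_{IJ}+\hat\chi\cF_{IJ}$ and $F_{I\phi}=e_I\equiv\nabla_I\hat\chi/\rho$. We put $\cF_{ij}=\hat\Phi\epsilon_{ij}$, $\cF_{i\theta}=z_i$, $e^2=e_ie^i$ and $z^2=z_iz^i$. To the order needed, the relevant components of $T_{\mu\nu}$ are
\begin{align}
T_{ij}&=e_ie_j-\left(\tfrac12E^2+E\hat\chi\hat\Phi+\tfrac12e^2+\tfrac12e_\theta^2\right)g_{ij}\,,\qquad T_{i\phi}=-E\epsilon_{ij}e^j\,,\nonumber\\
T_{\theta\theta}&=\tfrac12E^2+E\hat\chi\hat\Phi+\tfrac12e_\theta^2-\tfrac12e^2\,,\qquad T_{\phi\phi}=T_{\theta\theta}+e^2\,.
\end{align}
None of the four invariants has a first-order variation. Their second-order parts are
\begin{align}
R^{(2)}&=\tfrac12\rho^2(\hat\Phi^2-z^2)\,,\qquad X^{(2)}=E\hat\chi\hat\Phi-\tfrac12e^2-\tfrac12e_\theta^2\,,\qquad(Y^2)^{(2)}=E^2e_\theta^2\,,\nonumber\\
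\cP^{(2)}&=\tfrac14E^2\rho^2(z^2-3\hat\Phi^2)+s\left(2E\hat\chi\hat\Phi+e_\theta^2\right)+\check R^{ij}e_ie_j-\frac E{\rho^2}\epsilon^{ij}e_j\nabla^J(\rho^3\cF_{iJ})\,,
\end{align}
where $\check R^i{}_j=\mathrm{diag}(-\varsigma,\varsigma)$. The volume element is unperturbed, so the quadratic Lagrangian is
\begin{equation}
aR^{(2)}+b\cP^{(2)}+cX^{(2)}+d(Y^2)^{(2)}\,.
\end{equation}
No second derivative of $f$ appears.

For $l\geq2$, a shift of $\phi$ removes $\mathcal B_\theta$ and fixes the gauge completely. We separate variables by
\begin{equation}
\mathcal B_i=k_i(t,x)Z\,,\qquad\hat\chi=\chi(t,x)\sin^2\theta\,Z\,,\qquad Z=\frac{\partial_\theta P_l(\cos\theta)}{\sin\theta}\,.
\end{equation}
Here $(\sin^3\theta\,Z_{,\theta})_{,\theta}=-\mu^2\sin^3\theta\,Z$, with $\mu^2=(l-1)(l+2)$. With $\Phi=-\epsilon^{ij}\nabla_ik_j$, one finds
\begin{equation}
\nabla^J(\rho^3\cF_{iJ})=\sin^3\theta\,Z\left[r^{-1}\epsilon_{ij}\nabla^j(r^4\Phi)+\mu^2rk_i\right]\,.
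\end{equation}
We integrate over the sphere, use Eq.~\eqref{gauss}, and drop a common positive factor. The action becomes $\int h\,L_2\,\dd t\,\dd x$, where
\begin{align}
L_2={}&\tfrac12Ar^4\Phi^2-\tfrac12C\mu^2r^2k_ik^i+q\chi\Phi-\tfrac12G^{ij}\nabla_i\chi\nabla_j\chi-\frac{(\mu^2+2)D}{2r^2}\chi^2\nonumber\\
&+\frac\eta{r^2}\nabla^i\chi\nabla_i(r^4\Phi)-\mu^2\eta\,\epsilon^{ij}k_i\nabla_j\chi\,,\label{L2}
\end{align}
and $G^{ij}=h^{-1}\mathrm{diag}(-c_t,c_x)$. From now on all derivatives are two-dimensional.

\subsection{Master equations}

As in Ref.~\cite{DST}, we make $\Pi=r^4\Phi$ an independent field by adding the multiplier term $\psi(\Pi/r^4+\epsilon^{ij}\nabla_ik_j)$. The vector $k_i$ is then auxiliary:
\begin{equation}
k^i=\frac{\epsilon^{ij}J_j}{\mu^2r^2}\,,\qquad J_i\equiv\frac{\nabla_i\psi-\mu^2\eta\nabla_i\chi}C\,.\label{recon}
\end{equation}
Eliminating it gives
\begin{equation}
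L_2=-\frac{CJ_iJ^i}{2\mu^2r^2}-\tfrac12G^{ij}\nabla_i\chi\nabla_j\chi+\frac\eta{r^2}\nabla^i\chi\nabla_i\Pi+\frac{\frac12A\Pi^2+(q\chi+\psi)\Pi}{r^4}-\frac{(\mu^2+2)D}{2r^2}\chi^2\,.\label{L3}
\end{equation}
The kinetic matrix of $(\psi,\chi,\Pi)$ has determinant $-\eta^2/(C\mu^2r^6)$, and its $\Pi\Pi$ entry is zero. It is therefore nondegenerate and indefinite whenever $\eta\neq0$. There are then three axial degrees of freedom, and at least one is a ghost, in line with Ref.~\cite{Ayuso}.

The variations with respect to $\Pi$, $\chi$ and $\psi$ give, respectively,
\begin{gather}
\nabla^i\left(\frac{\eta\nabla_i\chi}{r^2}\right)=\frac{A\Pi+q\chi+\psi}{r^4}\,,\nonumber\\
\nabla^i\left[\frac{\eta(J_i+\nabla_i\Pi)}{r^2}\right]=\nabla_i(G^{ij}\nabla_j\chi)+\frac{q\Pi}{r^4}-\frac{(\mu^2+2)D}{r^2}\chi\,,\qquad\nabla^i\left(\frac{J_i}{r^2}\right)=-\frac{\mu^2\Pi}{r^4}\,.
\end{gather}
We now define
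\begin{equation}
u=\mu\chi\,,\qquad v=\Pi+\frac{\psi-\mu^2\eta\chi}C\,,\qquad\sigma=\frac{C'(v-\Pi)+\mu\eta'u}C\,,
\end{equation}
so that $J_i\dd x^i=\dd v-\dd\Pi+\sigma\,\dd x$. Let $\Box_0=\partial_x^2-\partial_t^2$ and $H=\Box_0-\mu^2W$. After the third equation is used in the second, the master equations read
\begin{align}
Hu&=\left(\frac{2r'}r-\frac{\eta'}\eta\right)u'+\frac W\eta\left[\mu(Cv-bE^2\Pi)+qu\right]\,,\label{M1}\\
H\Pi&=\frac{2r'}r\Pi'+\Sigma\,,\label{M2}\\
\Box_0v&=\frac{2r'}rv'-r^2\left(\frac\sigma{r^2}\right)'+\Sigma\,,\label{M3}
\end{align}
where
\begin{equation}
\Sigma=\frac{qW}\eta\Pi-\frac{\eta'}\eta(v'+\sigma)+\frac{r^2}{\mu\eta}\left[(c_xu')'-c_t\partial_t^2u-(\mu^2+2)DWu\right]\,.\label{Sigma}
\end{equation}
Every solution gives a solution of the linearized field equations through Eq.~\eqref{recon}.

Three properties of these equations should be noted.
\begin{enumerate}[(i)]
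\item If $b\equiv0$, the field $\Pi$ is auxiliary in Eq.~\eqref{L3}. The fields $\sqrt c\,\chi$ and $\psi/(\mu r\sqrt a)$ then obey a matrix Schr\"odinger equation with
\begin{equation}
\begin{gathered}
V_{11}=\frac{(\sqrt c)''}{\sqrt c}+(\mu^2+2)W\frac Dc+\frac{hq^2}{acr^4}\,,\qquad V_{12}=\frac{\mu qh}{r^3\sqrt{ac}}\,,\\
V_{22}=r\sqrt a\left(\frac1{r\sqrt a}\right)''+\mu^2W\,.
\end{gathered}\label{Vold}
\end{equation}
For $f=f(R,\bT)$, we have $c=1+dE^2$ and $D=1-dE^2$. Up to the sign of one field, Eq.~\eqref{Vold} is then the result of Ref.~\cite{CC}, where $D/c$ is called $\Gamma$.

\item The new terms can be checked independently. To first order in $b_0$, the theory $\cL=R/2+X+b_0(\cP-\bT)$ is Einstein-Maxwell theory for the metric $\tilde g_{\mu\nu}=g_{\mu\nu}-2b_0T_{\mu\nu}$. This redefinition acts as
\begin{equation}
\tilde g_{ij}=(1+b_0E^2)g_{ij}\,,\qquad\tilde r^2=(1-b_0E^2)r^2\,,\qquad\tilde k_i=k_i+\frac{2\eta}{r^2}\epsilon_{ij}\nabla^j\chi\,.
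\end{equation}
Substituting it into the Einstein-Maxwell case of Eq.~\eqref{L2} produces the whole second line of that equation. It also gives $2A=1-3b_0E^2$, $2C=1-b_0E^2$, $c_t=c_x=1-4b_0E^2$ and $D=1+2b_0E^2$. These agree with Eq.~\eqref{coeffs} for $b=b_0$, $d=-4b_0$, $s=E^2$ and $\varsigma=0$.

\item Equation~\eqref{M1} contains no derivatives of $\Pi$ or $v$. Differentiating it once, we obtain a closed system for $(u,\partial_tu,u',\Pi,v)$ whose principal part is $\Box_0$ times the identity. For each $l$, smooth Cauchy data for $(u,\Pi,v)$ therefore have a unique smooth evolution, and signals obey $|\dd x/\dd t|\leq1$.
\end{enumerate}

\section{Eikonal QNMs and photon ring}\label{sec.eik}

We now take the time dependence $e^{-i\omega t}$ and let $\mu\to\infty$ with $\omega/\mu$ bounded. Each derivative counts as one power of $\mu$.

\subsection{Normal form}

The right-hand sides of Eqs.~\eqref{M1}--\eqref{M3} are of order $\mu$, except for the term $-\mu\eta'u'/C$ in Eq.~\eqref{M3}. We remove this term by introducing
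\begin{equation}
w=v+\frac\kappa\mu u'\,,\qquad\kappa=\frac{\eta'}{WC}\,,
\end{equation}
and using the identity
\begin{equation}
\Box_0(\kappa u')=\kappa\left(\mu^2Wu+Hu\right)'+2\kappa'u''+\kappa''u'\,.
\end{equation}
All second derivatives on the right-hand sides can be eliminated with Eq.~\eqref{M1}. Let $\simeq$ denote equality up to terms of order $\mu^0$, and put $\tau=W-\omega^2/\mu^2$. Then $u''/\mu\simeq\mu\tau u$ and $v'\simeq w'-\mu\kappa\tau u$, and we find
\begin{align}
Hu&\simeq2\left(\frac{r'}r-\frac{\eta'}\eta\right)u'+\mu W\left(\frac C\eta w-E\Pi\right)\,,\nonumber\\
H\Pi&\simeq\frac{2r'}r\Pi'-\frac{\eta'}\eta w'+\mu\nu u\,,\label{lead}\\
\Box_0w&\simeq\left(\frac{2r'}r-\frac{C'}C\right)w'+\frac{C'-E\eta'}C\Pi'+\mu\tilde\nu u\,,\nonumber
\end{align}
where
\begin{align}
\nu&=\frac{r^2}\eta\left[(c_x-D)W+(c_t-c_x)\frac{\omega^2}{\mu^2}\right]-\frac{\eta'\kappa}\eta\frac{\omega^2}{\mu^2}\,,\label{nu}\\
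\tilde\nu&=\nu+W\left(\frac{2\kappa r'}r-\kappa'\right)+\tau\left(2\kappa'-\frac{2\kappa\eta'}\eta+\frac{\kappa C'}C\right)\,.
\end{align}

In terms of $U=(ru,\Pi,r^2w)^T$, the exact equations thus take the form
\begin{equation}
U''+\left(\omega^2-\mu^2W\mathbf I\right)U=\mu\mathbf MU+\mathbf BU'\,,\qquad\mathbf I=\mathrm{diag}(1,1,0)\,.\label{normal}
\end{equation}
The matrices $\mathbf M$ and $\mathbf B$ are polynomials in $1/\mu$ and $\omega^2/\mu^2$. Their parts $\mathbf M_0$ and $\mathbf B_0$ of degree zero in $1/\mu$ are read off from Eq.~\eqref{lead}. We will need their behavior at both ends of the exterior.
\begin{enumerate}[(a)]
\item Near the horizon, every coefficient of $\mathbf M$ and $\mathbf B$ is $h$ times a smooth function of $r$. This is because $\kappa$ is smooth, while $W$, $\varsigma$ and the $x$ derivative of any smooth function of $r$ contain a factor $h$.
\item Under (H3), we have $\eta\sim b_\infty q/r^2$, $\kappa=O(1/r)$, $C'=O(r^{-5})$, $c_x-D=O(r^{-4})$, and $\nu,\tilde\nu=O(r^{-2})$. With the weights chosen in $U$, it follows that $\mathbf M_0$ and $\mathbf B_0$ are $O(1/r)$. The other coefficients, and all derivatives, grow at most polynomially.
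\end{enumerate}

Equation~\eqref{normal} already displays the main change caused by $\cP$. Two components see the barrier $\mu^2W$ of the spacetime metric, and the third sees no barrier at this order. The factor $D/c$ of Eq.~\eqref{Vold} has dropped out of the leading terms.

\subsection{Frequencies}\label{sec.freq}

We adapt the expansion of Dolan and Ottewill \cite{DO}, whose phase passes smoothly from an ingoing to an outgoing wave. Let
\begin{equation}
S'=\mathrm{sgn}(x)\sqrt{\Omega^2-W}=\Omega\lambda x+O(x^2)\,,
\end{equation}
which is analytic at the ring, and set
\begin{equation}
U=e^{i\mu S-i\varpi x}\sum_{k\geq0}\mu^{-k}\alpha_k\,,\qquad\omega=\mu\Omega+\varpi\,,\qquad\varpi=\sum_{k\geq0}\mu^{-k}\omega_k\,.\label{WKB}
\end{equation}
On the amplitude, the left-hand side of Eq.~\eqref{normal} acts as
\begin{equation}
\mu^2W(1-\mathbf I)+\mu\left[2iS'\partial_x+iS''+2\varpi(S'+\Omega)\right]+\partial_x^2-2i\varpi\partial_x\,.\label{op}
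\end{equation}
The third component of $\alpha_0$ must vanish. The third component of each later $\alpha_k$ is determined algebraically by the lower orders. The first two components, denoted by $\alpha_k^\parallel$, satisfy
\begin{equation}
\mathcal T\alpha_0^\parallel=0\,,\qquad\mathcal T\alpha_k^\parallel+2\omega_k(S'+\Omega)\alpha_0^\parallel=g_k\quad(k\geq1)\,.\label{transport}
\end{equation}
Here $g_k$ is known from the previous steps, and
\begin{equation}
\mathcal T=2iS'\partial_x+iS''+2\omega_0(S'+\Omega)-\mathbf M_0^\parallel-iS'\mathbf B_0^\parallel\,.
\end{equation}
The superscript selects the upper $2\times2$ blocks, evaluated at $\omega^2/\mu^2=\Omega^2$.

At the ring, Eqs.~\eqref{lead} and \eqref{nu} give
\begin{equation}
\mathbf m\equiv\frac{\mathbf M_0^\parallel(0)}{2\Omega}=\frac1{2\Omega}\begin{pmatrix}0&-rWE\\ \nu/r&0\end{pmatrix}\,,\qquad\nu=\frac1\eta\left[h(c_t-D)-\frac{\eta'^2}C\right]\,.\label{mmatrix}
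\end{equation}
The eigenvalues of $\mathbf m$ are $\pm\Delta$, with $\Delta^2=-E\nu/4$. To simplify this, we note that $c_t-D=2b(R^\theta{}_\theta-R^t{}_t)+2dE^2$ and
\begin{equation}
h\left(R^\theta{}_\theta-R^t{}_t\right)=W-\frac{r'^2+rr''}{r^2}+\frac{(\ln h)''}2+\frac{h'r'}{hr}\,.
\end{equation}
At the ring $h'/h=2r'/r$, so the last expression equals $W+(\ln W)''/2=\Omega^2-\lambda^2$. Consequently,
\begin{equation}
\boxed{\;\Delta^2=\frac{\lambda^2-\Omega^2}2-\frac{2f_{\bT}}{f_\cP}\,hE^2+\frac{\left[(f_\cP E)'\right]^2}{2f_\cP\left(2f_R-f_\cP E^2\right)}\;}\label{Delta}
\end{equation}
with all quantities evaluated at the photon ring.

It remains to solve Eq.~\eqref{transport}. For a constant vector $\xi$,
\begin{equation}
\frac{\mathcal T(x^j\xi)}{2i\Omega}=x^j\left[\lambda\left(j+\tfrac12\right)-i\omega_0+i\mathbf m\right]\xi+O(x^{j+1})\,.\label{indicial}
\end{equation}
A regular solution that starts as $x^n\xi$ thus requires $\xi$ to be an eigenvector of $\mathbf m$, and
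\begin{equation}
\omega_0=\pm\Delta-i\left(n+\tfrac12\right)\lambda\,.
\end{equation}

Suppose that $2i\Delta/\lambda$ is not an integer. The bracket in Eq.~\eqref{indicial} has eigenvalues $\lambda(j-n)$ and $\lambda(j-n)\mp2i\Delta$. It is invertible for $j\neq n$ and has a simple zero eigenvalue for $j=n$. All Taylor coefficients of $\alpha_k^\parallel$ can therefore be found in turn. The only obstruction occurs at $j=n$, and it is removed by a unique choice of $\omega_k$, because $\alpha_0^\parallel$ starts as $x^n\xi$. The Taylor series converges, since a formal power series solution at a singularity of the first kind is convergent \cite{CL}.

The transport equations have no other singular point in the exterior. At the horizon, $S'+\Omega$ and $S''$ contain a factor $h$, and $\partial_x=r'\partial_r$. By property (a), the whole equation for the amplitude can be divided by $h$, and it is then regular in $r$. Each $\alpha_k$ is hence a smooth function of $r$ at $r_h$, which is the ingoing condition.

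We have thus constructed ingoing-outgoing solutions to all orders in $1/\mu$. Since $\mu=l+\frac12+O(1/l)$, their frequencies are those of Eq.~\eqref{main}. If $\Delta=i|\Delta|\neq0$, the mode with $n=0$ and the upper sign needs no restriction on $\Delta/\lambda$, because the eigenvalues above become $\lambda j$ and $\lambda j+2|\Delta|$.

The correspondence for the real part is therefore restored for every $f$ with $f_\cP\neq0$. For $\Delta^2>0$, the damping rates also have their photon ring values. For $\Delta^2<0$, they are shifted by $\mp|\Delta|$.

The following estimate, which is not used in any proof, shows where the results of Ref.~\cite{CC} give way to Eq.~\eqref{main}. If we freeze the coefficients in Eq.~\eqref{L3} and neglect $\varsigma$, the local dispersion relation at large $l$ is
\begin{equation}
(cp+Dk^2)(Ap+Ck^2)+p\left[\eta(p+k^2)+q/r^2\right]^2=0\,,
\end{equation}
where $k=\mu/r$, $p=(k_x^2-\omega^2)/h$, and $k_x$ is the radial wave number. The first product contains the two light cones of the gEMSG. The sixth-order term takes over when $\eta^2k^2\gg|Ac|$. At weak coupling this means
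\begin{equation}
l\gg l_*=\frac{r_c^3}{|f_\cP Q|}\,.\label{lstar}
\end{equation}

\section{Eikonal instability}\label{sec.inst}

When $\Delta^2<-\lambda^2/4$, the uppermost frequency has $\omega_0=i\gamma$, where
\begin{equation}
\gamma=|\Delta|-\lambda/2>0\,.
\end{equation}
An approximate solution of a non-self-adjoint problem need not be close to a true mode, so this does not yet prove an instability. We will construct exact growing solutions under (H1)--(H3). Turning geometrical optics into exact solutions on long time intervals is an old idea \cite{Ralston,Sbierski}. Here we use intervals equal to arbitrarily large multiples of $\ln\mu$, together with the finite speed of propagation.

\subsection{Growing solutions}

We first bound the series \eqref{WKB} for this mode. The off-diagonal form of $\mathbf m$ shows that both components of $\xi$ are nonzero, so we may normalize $u(0)=1$. By property (b), the transport equations at large $r$ read
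\begin{equation}
\partial_x\alpha_k^\parallel=\left[-2\gamma+O(1/r)\right]\alpha_k^\parallel+\text{source}\,.
\end{equation}
The source involves the lower orders and their derivatives, with polynomially bounded coefficients. By induction, each $\alpha_k$ and each of its derivatives is bounded at large $r$ by $e^{-2\gamma x}$ times a power of $r$. Toward the horizon they are all bounded.

Truncate the series for $U$ and $\omega$ at $k=K$, and call the result $U_K$. For large $\mu$ we have $|\mathrm{Im}\,\varpi-\gamma|<\gamma/2$. Therefore $U_K$ and $U_K'/\mu$ are bounded, and $U_K$ satisfies Eq.~\eqref{normal} up to an error $O(\mu^{1-K})$. Both statements hold uniformly on the whole $x$ axis.

Next, fix an integer $N$ and put $t_l=N\ln\mu$. Let $U$ be the exact solution of Eq.~\eqref{normal} that has the same frequency as $U_K$, and the same value and derivative at $x=0$. We compare the two on the interval $|x|\leq t_l+2$. There $r=O(N\ln\mu)$. By (a) and (b), $\mathbf M$ and $\mathbf B$ are bounded on this interval by a constant independent of $N$ and $K$, once $\mu$ is large enough. Define
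\begin{equation}
\zeta=U-U_K\,,\qquad p_j=\mu^2\left(\Omega^2-W\mathbf I_{jj}\right)+\mu\,,\qquad\mathcal E=\sum_{j=1}^3\left(|\zeta_j'|^2+p_j|\zeta_j|^2\right)\,.
\end{equation}
Since $\omega^2-\mu^2\Omega^2=O(\mu)$, we have
\begin{equation}
\zeta_j''+p_j\zeta_j=O(\mu)|\zeta|+O(1)|\zeta'|+O(\mu^{1-K})\,.
\end{equation}
Put $\varrho^2=\min(x^2,1)+1/\mu$. Assumption (H2) gives $p_j\geq\mathrm{const}\cdot\mu^2\varrho^2$ and $|p_j'|\leq\mathrm{const}\cdot\mu^2\varrho$, with positive constants. It follows that
\begin{equation}
|\mathcal E'|\leq\frac{C_1}\varrho\,\mathcal E+O(\mu^{2-2K})\,,
\end{equation}
where $C_1$ is independent of $N$ and $K$. On either side of the ring, $\int\dd x/\varrho\leq(N+1)\ln\mu$ for large $\mu$. As $\mathcal E(0)=0$, Gronwall's inequality yields
\begin{equation}
\mathcal E=O\left(\mu^{C_1(N+1)+2-2K}\ln\mu\right)\,.
\end{equation}
We choose $K$ so large that this tends to zero. Then $U$ and $U'/\mu$ are bounded on the interval. Differentiating Eq.~\eqref{normal} shows that the $m$th derivative of $U$ is $O(\mu^m)$ there.

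Now take the Cauchy data of $e^{-i\omega t}(u,\Pi,v)$ at $t=0$. Multiply them by a smooth cutoff that equals one for $|x|\leq t_l+1$ and vanishes for $|x|\geq t_l+2$, with derivatives bounded independently of $l$. By property (iii) of Sec.~\ref{sec.axial}, the evolution of these compactly supported data coincides with the mode in the region $|x|+t\leq t_l+1$. In particular,
\begin{equation}
|u(t,0)|=e^{t\,\mathrm{Im}\,\omega}\qquad\text{for }0\leq t\leq N\ln\mu\,,\qquad\mathrm{Im}\,\omega=\gamma+O(1/l)\,.\label{growth}
\end{equation}
The amplification reaches about $\mu^{\gamma N}$, and $N$ is arbitrary. It thus exceeds every power of $l$.

Finally, we superpose the multipoles. For each $N$ there is an $l_0(N)$ such that, for $l\geq l_0(N)$, the construction applies and two further conditions hold. The first is $|\mathrm{Im}\,\omega-\gamma|\leq1/N$. The second is that the $m$th derivatives of the mode and of the cutoff fields, multiplied by $(1+|x|)^N$, are at most $\mu^{m+1}$ at $t=0$ on the interval, for all $m\leq N$.

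Choose a nondecreasing sequence $N_l\to\infty$, with steps of at most one, such that $l\geq l_0(N_l)$ for all large $l$. Give the $l$th solution the weight $\mu^{-\sqrt{N_l}}$ and the angular dependence associated with the harmonic $Y_{l1}$. Take the real part and sum over all large $l$.

The weights decrease faster than any power of $l$. The resulting data are therefore smooth, and they decay with all derivatives faster than any power of $|x|$. On any compact region of the exterior with $t\geq0$, all but finitely many terms are pure modes. The sum thus converges with all its derivatives to a solution.

Given a large $t$, let $l$ be the first multipole with $t_l=N_l\ln\mu\geq t$. Then $t_l/t\to1$ as $t\to\infty$, and the weight of this multipole is $\exp(-t_l/\sqrt{N_l})=e^{-o(t)}$. Its contribution to the radial magnetic field has amplitude $(\mu^2+2)|u|/(\mu r^2)$. This field is gauge invariant, and different multipoles are orthogonal on the sphere. Equation~\eqref{growth} then gives the following result.

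\emph{If (H1)--(H3) hold and $\Delta^2<-\lambda^2/4$, there is a smooth axial perturbation, with initial data that decrease rapidly in $|x|$, such that}
\begin{equation}
\liminf_{t\to\infty}\frac1t\ln\left\|\delta B_r(t,r_c)\right\|_{L^2(S^2)}\geq|\Delta|-\frac\lambda2>0\,.\label{theorem}
\end{equation}
The argument uses no boundary condition at infinity, so it does not depend on how the ghost is treated there.

\subsection{Weak coupling}

We apply this result to the black holes of Sec.~\ref{sec.exact}. Let $b_0\to0$ with $\delta=d_0/b_0$ fixed. The background tends to the RN solution, for which
\begin{equation}
\lambda^2=\Omega^2\left(1-\frac{2Q^2}{r_c^2}\right)\,,\qquad hE^2=\frac{2\Omega^2Q^2}{r_c^2}\,,\qquad M=\frac{r_c^2+2Q^2}{3r_c}\,.
\end{equation}
The last term of Eq.~\eqref{Delta} is $O(b_0)$, and we obtain
\begin{equation}
\Delta^2\longrightarrow-(1+\delta)\,\frac{\Omega^2Q^2}{r_c^2}\,.\label{weak}
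\end{equation}
The same computation applies to $f=R+2b_0\cP+\frac12d_0\bT$, on any branch of solutions that tends smoothly to the RN solution.

In Einstein-Maxwell theory, the off-diagonal potential in Eq.~\eqref{Vold} splits the two families by $\pm\Omega|Q|/r_c$. For $\delta=0$, Eq.~\eqref{weak} is this same splitting multiplied by $i$. The limits $l\to\infty$ and $b_0\to0$ therefore do not commute.

The condition $\Delta^2<-\lambda^2/4$ becomes $r_c^2<(6+4\delta)Q^2$. Nonextremal black holes have $r_c^2>4Q^2$, and $M/|Q|$ increases with $r_c/|Q|$ in this range. We arrive at the following conclusions for the exact family \eqref{exact}, where $M$ and $Q$ refer to the limiting RN solution.
\begin{enumerate}[(i)]
\item For $\delta>-1/2$, the black holes are unstable for all sufficiently small $b_0\neq0$ if
\begin{equation}
\frac{3\sqrt{6+4\delta}}{8+4\delta}<\frac{|Q|}M<1\,.
\end{equation}
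\item For a pure $\cP$ coupling of either sign, $\delta=0$ and the threshold is $|Q|/M=3\sqrt6/8$. The rate $\gamma$ tends to the coupling-independent value
\begin{equation}
\gamma=\Omega\left(\frac{|Q|}{r_c}-\frac12\sqrt{1-\frac{2Q^2}{r_c^2}}\right)\,,
\end{equation}
which approaches $(2-\sqrt2)/(16M)$ near extremality.
\item If instead $d_0\neq0$ is fixed and $b_0\to0$ with the sign of $d_0$, then $\Delta^2\sim-d_0hE^2/(2b_0)\to-\infty$. Every nonextremal charged black hole is then unstable for small enough $b_0$, with $\gamma\propto|b_0|^{-1/2}$.
\end{enumerate}

These statements concern the action \eqref{action} taken as a classical theory in its own right, as in Refs.~\cite{Haghani,Odintsov,CC}. If it is regarded as a truncated effective theory, the multipoles \eqref{lstar} lie beyond its cutoff. There is thus no conflict with calculations that expand in the coupling at fixed $l$ \cite{Boyce}.

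\section{Conclusions}\label{sec.conclu}

In this paper, we derived the axial master equations \eqref{M1}--\eqref{M3} of electrically charged black holes in $f(R,\bT,T,R_{\mu\nu}T^{\mu\nu},L_m)$ gravity. They involve only the first derivatives of $f$ on the background. Without the $R_{\mu\nu}T^{\mu\nu}$ coupling, there are two fields, and the eikonal behavior is that of Ref.~\cite{CC}. With it, there is a third field, and both eikonal families oscillate at the frequency of the photon ring to leading order. The theory enters through the finite splitting \eqref{Delta}. If $\Delta^2<-\lambda^2/4$, waves are amplified at the ring faster than they leak away, and we proved that smooth perturbations grow exponentially. This can happen at arbitrarily weak coupling.

Some limitations should be stated. The damped frequencies in Eq.~\eqref{main} belong to WKB solutions, as is customary in eikonal calculations, and we have not shown that they approximate poles of the full Green function. The growing solution in Eq.~\eqref{theorem} is a superposition of multipoles, and we have not constructed a growing eigenmode at a single $l$. The charge thresholds are exact for the sign of the eikonal growth rate, but we make no claim of stability below them. Polar perturbations, which involve the second derivatives of $f$, and black holes with magnetic charge remain to be studied.

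\end{document}
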